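# Weak splittings of Drinfeld and Heisenberg doubles: exact criteria, holonomy and obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimov gave sufficient conditions for the projection of a reduced Drinfeld or Heisenberg double onto $D/N(\mathfrak g_+)$ to split weakly. We prove necessary and sufficient conditions. When the base is a flag variety, the only obstruction to sections of his type is an explicit abelian holonomy, which is the same for both doubles. A complex reductive Heisenberg double splits up to coverings of the leaves if and only if $\mathfrak g_+$ is solvable. We also settle the corresponding question for all Belavin–Drinfeld doubles, and we correct Yakimov's theorem on Heisenberg doubles.

## 1. Introduction

### Setting

Let $(\mathfrak d,\mathfrak g_+,\mathfrak g_-)$ be a real or complex Manin triple with $r$-matrix $r$. Maps are smooth in the real case and holomorphic in the complex case. Let $D$ be a connected Lie group with Lie algebra $\mathfrak d$. Let $G_\pm$ be the connected subgroups with Lie algebras $\mathfrak g_\pm$, and let $N_\pm$ be the normalizers of $\mathfrak g_\pm$.

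Fix an open subgroup $N\subset N_+$ and a closed Lie subgroup $H\subset N\cap N_-$. Call $H$ *full* if $\mathfrak h=\mathfrak n_+\cap\mathfrak n_-$. We treat the two doubles together:

| double | $\Pi$ | $\mathfrak e$ | $\mathfrak f$ | $M$ |
|---|---|---|---|---|
| Drinfeld | $L(r)-R(r)$ | $\mathfrak g_+$ | $\mathfrak g_-$ | $N_-$ |
| Heisenberg | $L(r)+R(r)$ | $\mathfrak g_-$ | $\mathfrak g_+$ | $N_+$ |

In either case $\Pi$ descends and gives a Poisson submersion
$$\eta:(D/H,\Pi)\longrightarrow (Y,\pi),\qquad Y=D/N .$$

A *weak section* over a Poisson submanifold $X\subset Y$ is a section $s$ whose image is a Poisson–Dirac submanifold with induced structure $s_*\pi$. As in [GY, Y], this includes clean intersection with the ambient leaves, so $s$ maps each symplectic leaf symplectically into a leaf. A *weak splitting* is a partition of $Y$ into submanifolds that are unions of leaves, with a weak section over each. The partition into leaves is allowed.

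Call a section $s$ *fibred* if locally along $s(X)$ there is a subbundle $E\supset\ker\eta_*$ with
$$T(D/H)=Ts(X)\oplus E,\qquad \Pi\in\wedge^2Ts(X)\oplus\wedge^2E .$$
A fibred section is a weak section. Indeed, its image is Poisson–Dirac by the criterion of [CF] (see also [BFM]), and applying $\eta_*$ shows that the first component of $\Pi$ is $s_*\pi$. All the bundles $E$ proposed in [Y] contain $\ker\eta_*$.

A *lift* of a connected covering $\hat S\to S$ of a leaf is a map $\hat S\to D/H$ over $Y$. It is *symplectic*, respectively *fibred*, if its local branches are weak, respectively fibred, sections. We say that $\eta$ *splits up to covering* if every leaf has a connected covering with a fibred lift.

### Previous results

Goodearl and Yakimov [GY] constructed weak splittings for the standard Poisson structures on flag varieties. Yakimov [Y, Theorems 3.4, 3.5] generalized this to Drinfeld doubles with $H=N_+\cap N_-$. He assumes that there are a subgroup $Q$ and representatives $d$ of the $(M,N)$-double cosets such that
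$$\begin{gathered}M=(M\cap dQd^{-1})(M\cap dNd^{-1}),\qquad dHd^{-1}\subset M,\\ Q\cap N=H,\qquad \mathfrak n+\mathfrak q=\mathfrak n+\mathfrak q^\perp+\mathrm{Ad}_d^{-1}\mathfrak m=\mathfrak d .\end{gathered}\tag{Y}$$
He concludes that the maps $gdN\mapsto gdH$, for $g\in M\cap dQd^{-1}$, form a fibred weak splitting. The analogous statement for Heisenberg doubles appears without proof as [Y, Theorems 4.1, 4.2]. It is false in general (Example 3).

To my knowledge these are the most general existence statements available, and no converse was known. The leaves of $Y$ themselves are studied in [AM, FL, LY, LM].

### New results

The first theorem contains Yakimov's theorem on Drinfeld doubles. It needs no subgroup $Q$, and it applies to every section of an orbit.

**Theorem A.** *Consider either double of any Manin triple. Let $d\in D$ and $O=M\cdot dN$. If*
$$\mathfrak m\cap\mathrm{Ad}_d\mathfrak n=(\mathfrak m\cap\mathrm{Ad}_d\mathfrak h)+(\mathfrak m^\perp\cap\mathrm{Ad}_d\mathfrak n^\perp),\tag{$*$}$$
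*then every local or global section of $M\cdot dH\to O$ is fibred. The converse holds unless $\pi$ vanishes on $O$.*

*For full $H$, the conditions* (Y) *imply $(*)$ for the Drinfeld double. For the Heisenberg double, under* (Y), *condition $(*)$ holds if and only if $\dim\mathfrak n_+=\dim\mathfrak n_-$.*

The remaining results do not assume $(*)$. In them, **$D$ is a connected complex reductive algebraic group**. The triple is either complex, or a real triple in the real Lie algebra underlying $\mathfrak d$. Call it *algebraic* if $\mathfrak g_\pm$ are Lie algebras of complex, respectively real, algebraic subgroups. If $\mathfrak g_+$ is solvable, then $N=B$ is a Borel subgroup and $H$ lies in a maximal torus $T\subset B$ (Section 3).

**Theorem B.** *Let $\mathfrak g_+$ be solvable, and let $\mathfrak g_-$ and $H$ be arbitrary. For each leaf $S\subset D/B$ there are a subspace $\mathfrak k\subset\mathfrak t$ and an explicit homomorphism*
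$$\mathrm{hol}_S:\pi_1(S)\to T/(H\exp\mathfrak k),$$
*both the same for the two doubles, with the following property. A connected covering $\hat S\to S$ has a fibred lift if and only if $\mathrm{hol}_S$ is trivial on $\pi_1(\hat S)$.*

*Hence both doubles split up to abelian coverings. Each has a fibred weak splitting exactly when all the $\mathrm{hol}_S$ are trivial. For algebraic triples the coverings can be taken finite.*

One may take $H=1$ here, so the lifts exist even in the unreduced doubles.

**Theorem C.** *Let the triple be complex and $H$ full.*

1. *The Heisenberg double splits up to covering if and only if $\mathfrak g_+$ is solvable. If $\mathfrak g_+$ is not solvable, some leaf has no covering with any symplectic lift, so there is no weak splitting of any kind.*
2. *Let $N$ be connected. If $\mathfrak g_-$ is solvable, the Drinfeld double has an algebraic fibred weak splitting along the $N_-$-orbits. If $\mathfrak g_-\cap\mathrm{Ad}_d\mathfrak g_+$ is not solvable for some $d$, it does not split up to covering.*

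**Theorem D.**

1. *For the Foth–Lu structure [FL] on $G/B$ attached to any real form with a compact Cartan subalgebra, both doubles have fibred weak splittings, for every $H$.*
2. *Let $G$ be simple and simply connected. For either standard double, the projection $(G\times G)/T_\Delta\to G/B_+\times G/B_-$ has a fibred weak splitting if and only if $G=SL_2$.*
3. *Let $\mathfrak g$ be simple and $\mathfrak d=\mathfrak g\oplus\mathfrak g$. Let one of $\mathfrak g_\pm$ be the diagonal (the Belavin–Drinfeld case), with $N$ connected and $H$ full. The Drinfeld double splits up to covering if and only if the other subalgebra is solvable.*
4. *There is an algebraic triple in $\mathfrak{sl}_2^{\oplus4}$, with $\mathfrak g_+$ solvable and $H$ full, whose Drinfeld double has no weak splitting, fibred or not. So the coverings in Theorem B cannot be omitted.*

The strata in Theorems B, D(1) and D(2) are individual leaves. Two questions are not decided here. One is the Drinfeld case in which neither $\mathfrak g_\pm$ is solvable but every $\mathfrak g_-\cap\mathrm{Ad}_d\mathfrak g_+$ is. The other is whether non-fibred splittings exist in the negative cases of C(2), D(2) and D(3).

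The lifts below follow the dressing vector fields of Semenov-Tian-Shansky [STS]. The description of leaves by torus-valued maps follows the pattern of [KZ].

## 2. Arbitrary Manin triples

Trivialize $TD$ and $T^*D$ by right translation, and identify $\mathfrak d^*$ with $\mathfrak d$. For a map $g$ into a Lie group put $\delta g=\mathrm dg\,g^{-1}$. Leafwise symplectic forms are normalized by $\omega(\Pi^\sharp\alpha,v)=\alpha(v)$.

Let $p_\pm$, also written $p_{\mathfrak e},p_{\mathfrak f}$, be the projections for $\mathfrak d=\mathfrak g_+\oplus\mathfrak g_-$. Since $r^\sharp=\frac12(p_+-p_-)$,
$$\Pi_d^\sharp y=p_{\mathfrak f}y-\mathrm{Ad}_d\,p_-\mathrm{Ad}_d^{-1}y=-p_{\mathfrak e}y+\mathrm{Ad}_d\,p_+\mathrm{Ad}_d^{-1}y.\tag{1}$$

For a Lagrangian subalgebra $\mathfrak l$ put $\mathfrak l'=[\mathfrak l,\mathfrak l]$. By invariance of the form, the normalizer of $\mathfrak l$ is $(\mathfrak l')^\perp$. Thus $\mathfrak n^\perp=\mathfrak g_+'$ and $\mathfrak m^\perp=\mathfrak f'$.

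For $x=dN$ put $\mathfrak n_x=\mathrm{Ad}_d\mathfrak n$, so that $T_xY=\mathfrak d/\mathfrak n_x$ and $T^*_xY=\mathfrak n_x^\perp$. For $y\in\mathfrak n_x^\perp$, formula (1) gives $\Pi^\sharp y=p_{\mathfrak f}y$. Put
$$C_x=p_{\mathfrak f}(\mathfrak n_x^\perp)=\mathfrak f\cap(\mathfrak e+\mathfrak n_x^\perp).\tag{2}$$
The tangent space to the leaf through $x$ is the image in $T_xY$ of
$$C_x+\mathfrak n_x^\perp=(\mathfrak g_++\mathfrak n_x^\perp)\cap(\mathfrak g_-+\mathfrak n_x^\perp).\tag{3}$$
We have $\pi^\sharp y\equiv p_{\mathfrak f}y\equiv-p_{\mathfrak e}y$ modulo $\mathfrak n_x$. So the two doubles give the same leaves in $Y$, and each leaf lies in one $G_+$-orbit and one $G_-$-orbit.

**Lemma 1.** *A section $s$ over a Poisson submanifold $X$ is fibred if and only if, locally, the restriction $T^*Y|_X\to T^*X$ has a right inverse $\sigma$ with*
$$\Pi^\sharp\eta^*\sigma(T^*X)\subset Ts(X).$$
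*A fibred section remains fibred over each leaf of $X$.*

*Proof.* Complements $E\supset\ker\eta_*$ to $Ts(X)$ correspond to right inverses $\sigma$ through the annihilator $E^0=\eta^*\sigma(T^*X)$. The mixed component of $\Pi$ vanishes exactly when $\Pi^\sharp E^0\subset Ts(X)$. For a leaf $S$, compose $\sigma$ with a local splitting $T^*S\to T^*X|_S$. The resulting vectors in $Ts(X)$ project into $TS$, so they lie in $Ts(S)$. ∎

**Lemma 2.** *Let $S$ be a leaf.*

(a) *The differential of a fibred lift takes values in the image of $C_x$. The image of the lift lies in one $M$-orbit.*

(b) *If $g$ is a local section of $D\to Y$ over $S$ with $\delta g\in C_x$, then $gH$ is fibred.*

*Proof.* (a) Lemma 1 shows that $s_*\pi^\sharp\alpha$ is the class of $p_{\mathfrak f}\sigma(\alpha)$. So along any path the velocity of $s$ is generated by a smooth path in $\mathfrak f\subset\mathfrak m$.

(b) The kernel of $p_{\mathfrak f}:\mathfrak n_x^\perp\to C_x$ is $\mathfrak e\cap\mathfrak n_x^\perp$. Its dimension is constant on $S$, because $S$ lies in one orbit of the group of $\mathfrak e$. Hence there is locally a bundle map $\sigma$ with $p_{\mathfrak f}\sigma(\alpha)=\delta g(\pi^\sharp\alpha)$. Projecting to $Y$ and using the nondegeneracy of $\pi|_S$ gives $\sigma(\alpha)|_{TS}=\alpha$. Now apply Lemma 1. ∎

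**Proof of Theorem A.** The orbit $O$ is a union of leaves, and $(*)$ is unchanged when $d$ is replaced by $md$ with $m\in M$. Let $s$ be a section, and suppose $s(x)=dH$. Then
$$T_{dH}(M\cdot dH)=s_*T_xO\oplus V,\qquad V=(\mathfrak m\cap\mathfrak n_x)/(\mathfrak m\cap\mathrm{Ad}_d\mathfrak h).$$
For $y\in\mathfrak n_x^\perp$ the vector $\Pi^\sharp y=p_{\mathfrak f}y$ is tangent to $M\cdot dH$. Let $\rho(y)$ be its $V$-component. By Lemma 1, $s$ is fibred exactly when there are local right inverses $\sigma$ with $\rho\sigma=0$.

The conormal space of $O$ is $K=\mathfrak m^\perp\cap\mathfrak n_x^\perp\subset\mathfrak f$. For $y\in K$, the element $\rho(y)$ is the class of $y$. So $(*)$ says that $\rho(K)=V$. In that case any right inverse can be corrected locally by a $K$-valued map to achieve $\rho\sigma=0$.

Conversely, suppose $\pi_x^\sharp y\ne0$. If $s$ is fibred, then $\rho(y)=\rho(y-\sigma(y|_{TO}))\in\rho(K)$. Varying the differential of $s$ at $x$ makes $\rho(y)$ an arbitrary element of $V$ and leaves $\rho(K)$ unchanged. So if all local sections are fibred, then $\rho(K)=V$.

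Finally assume (Y), and put $\mathfrak m_d=\mathrm{Ad}_d^{-1}\mathfrak m$. Then $\mathfrak h\subset\mathfrak n\cap\mathfrak m_d$. Taking orthogonal complements in the last equality of (Y) gives $\mathfrak h\cap\mathfrak n^\perp\cap\mathfrak m_d^\perp=0$. Thus $(*)$ holds exactly when $\dim\mathfrak h$ equals
$$\dim(\mathfrak n\cap\mathfrak m_d)-\dim(\mathfrak n^\perp\cap\mathfrak m_d^\perp)=\dim\mathfrak n_++\dim\mathfrak m-\dim\mathfrak d.$$
For full $H$ we have $\dim\mathfrak h=\dim\mathfrak n_++\dim\mathfrak n_--\dim\mathfrak d$. This proves the last two claims. ∎

**Example 3 (a counterexample to [Y, Theorems 4.1, 4.2]).** Take the Heisenberg double $D=SL_2(\mathbb C)$ with the form $\operatorname{Im}\operatorname{tr}$. Let $\mathfrak g_-=\mathfrak{su}_2$, and let $\mathfrak g_+$ consist of the upper triangular matrices with real diagonal. Then $H=N_+\cap N_-$ is the diagonal circle. Let $U$ and $U^-$ be the upper and lower unitriangular groups.

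The group $Q=HU^-$ and the two Weyl representatives, which normalize $H$, satisfy (Y). The open Schubert cell $\mathbb C$ is a leaf, and the section proposed there is
$$z\mapsto\begin{pmatrix}z&-1\\1&0\end{pmatrix}H.$$
The function $\psi(g)=|g_{11}|^2+|g_{21}|^2$ is left $SU_2$-invariant and right $HU$-invariant. So $y=\mathrm d\psi$ satisfies $y\in\mathfrak g_-$ and $\mathrm{Ad}_g^{-1}y\in\mathfrak h+\mathfrak u$. By (1), $\Pi^\sharp y\in\mathrm{Ad}_g\mathfrak h$, so $\psi$ is a Casimir function on $D/H$.

On the proposed section $\psi=1+|z|^2$. Its image therefore lies in no single leaf, and it is not a weak section. Formula (7) below supplies the missing factor $\mathrm{diag}(\psi^{-1/2},\psi^{1/2})$.

## 3. Lagrangian subalgebras of reductive algebras

From now on $D$ is complex reductive. We use the following result of Delorme [De, Théorème 1], valid for real and complex forms.

*Let $\mathfrak l$ be a Lagrangian subalgebra. The normalizer of its nilpotent radical is a parabolic subalgebra $\mathfrak p=\mathfrak s\oplus\mathfrak z\oplus\mathfrak u_P$, where $\mathfrak s$ and $\mathfrak z$ are the derived algebra and the centre of a Levi factor. Moreover*
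$$\mathfrak l=\mathfrak s_0\oplus\mathfrak z_0\oplus\mathfrak u_P,$$
*with $\mathfrak s_0\subset\mathfrak s$ and $\mathfrak z_0\subset\mathfrak z$ Lagrangian. The algebra $\mathfrak s_0$ is a sum of graphs of isomorphisms between simple ideals of $\mathfrak s$ and, in the real case, a real form of the remaining ideals.*

It follows that $N(\mathfrak l)\subset P$. Since $\mathfrak s_0$ is semisimple and Lagrangian, it is its own normalizer in $\mathfrak s$. Hence, as in [LY],
$$\mathfrak n(\mathfrak l)=\mathfrak s_0\oplus\mathfrak z\oplus\mathfrak u_P,\qquad\mathfrak l'=\mathfrak s_0\oplus\mathfrak u_P=\mathfrak n(\mathfrak l)\cap[\mathfrak p,\mathfrak p].$$
This has three consequences:

- Nilpotent elements of $\mathfrak n(\mathfrak l)$ lie in $\mathfrak l'$.
- $N(\mathfrak l)$ acts trivially on $\mathfrak n(\mathfrak l)/\mathfrak l'$.
- The connected group $L'$ of $\mathfrak l'$ is the identity component of a complex or real algebraic group.

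In particular, a nilpotent element of $\mathfrak n_+\cap\mathfrak n_-$ lies in $\mathfrak g_+\cap\mathfrak g_-=0$. So the algebraic group $N_+\cap N_-$ consists of semisimple elements.

If $\mathfrak g_+$ is solvable, then $N=B$ is a Borel subgroup. A subgroup of $B$ consisting of semisimple elements lies in a maximal torus. So we may write $B=TU$ with $H\subset T$, and $\mathfrak g_+=\mathfrak t_+\oplus\mathfrak u$ with $\mathfrak t_+\subset\mathfrak t$.

**Lemma 4.** *Let $B=TU$ be a Borel subgroup. Each $(L',B)$-double coset contains an element $d$ such that $\mathrm{Ad}_d^{-1}\mathfrak z\subset\mathfrak t$ and*
$$d^{-1}N(\mathfrak l)d\cap B=T_0\ltimes R,\qquad T_0\subset T,\quad R\subset U\cap d^{-1}L'd,$$
*with $R$ connected.*

*Proof.* Any Borel subgroup $B_1$ shares a maximal torus with $P$. After conjugating $B_1$ by an element of $U_P\subset L'$, this torus lies in the chosen Levi factor, so $\exp\mathfrak z\subset B_1$.

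The algebraic group $N(\mathfrak l)\cap B_1$ has a Levi decomposition whose reductive factor contains $\exp\mathfrak z$ [Mo]. That factor consists of semisimple elements, so it lies in a maximal torus $T_1\subset B_1$. The unipotent factor is connected, and its Lie algebra consists of nilpotent elements, so it lies in $L'$. Choose $d$ with $(B_1,T_1)=d(B,T)d^{-1}$. ∎

**Lemma 5.** *Let $L$ be an open subgroup of a complex or real algebraic group. Let $T'\ltimes R\subset L$ be a subgroup of the same kind, with $R$ unipotent. Then $L/T'\to L/T'R$ has a regular section over every affine subvariety in the complex case, and a global smooth section in the real case.*

*Proof.* The lower central series of $R$ factors the map into a tower of bundles of affine spaces, each a torsor under a vector bundle. Use the vanishing of coherent $H^1$ on affine varieties, or partitions of unity. ∎

## 4. Flag varieties: proof of Theorem B

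### Definition of the holonomy

The $G_+$-orbits in $D/B$ are the Schubert cells. Let $G_-'$ be the connected group of $\mathfrak g_-'$. By Lemma 4 and $G_-=G'_-\exp\mathfrak z_0$, the $G_-$-orbits coincide with the $G'_-$-orbits. So a leaf $S$ lies in a transversal intersection
$$X=(U\cdot\dot wB)\cap(G_-'\cdot dB),$$
where $d$ is as in Lemma 4 for $\mathfrak l=\mathfrak g_-$. Write $d^{-1}G'_-d\cap B=T'\ltimes R$, and put
$$\mathfrak a_+=w^{-1}\mathfrak t_+,\qquad\mathfrak a_-=\mathfrak t\cap\mathrm{Ad}_d^{-1}\mathfrak g_-\supset\mathfrak t',\qquad\mathfrak k=\mathfrak a_+\cap\mathfrak a_-.$$

Let $U_w=U\cap\dot wU^-\dot w^{-1}$, where $U^-$ is opposite to $U$. For $x\in X$, let $\gamma(x)\in U_w\dot w$ be its usual representative. Define $\phi:X\to T/T'$ by
$$\gamma(x)\in G'_-\,d\,\phi(x)\,U.$$

Consider a curve $g=\gamma(x)tu$ in $D$ over $X$, with $t\in T$ and $u\in U$. We claim that
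$$\delta g\in\mathfrak g_++\mathfrak n_x^\perp\iff\delta t\in\mathfrak a_+,\qquad\quad\delta g\in\mathfrak g_-+\mathfrak n_x^\perp\iff\delta t+\delta\phi\in\mathfrak a_-/\mathfrak t'.\tag{4}$$
To see the second equivalence, write locally $g=md\tau u'$ with $m\in G'_-$, $\tau\in T$, $u'\in U$ and $\tau\equiv\phi t$ modulo $T'$. Modulo $\mathfrak n_x^\perp=\mathrm{Ad}_g\mathfrak u$ we have $\delta g\equiv\delta m+\mathrm{Ad}_{md}\delta\tau$. This lies in $\mathfrak g_-+\mathfrak n_x^\perp$ exactly when $\delta\tau\in\mathfrak t\cap(\mathrm{Ad}_d^{-1}\mathfrak g_-+\mathfrak u)$. By Lemma 4 that space is $\mathfrak a_-$. The first equivalence is the same computation with $(U,\dot w)$ in place of $(G'_-,d)$.

By (3) and (4),
$$T_xS=\{v\in T_xX:\ \delta\phi(v)\in(\mathfrak a_++\mathfrak a_-)/\mathfrak t'\}.\tag{5}$$
Let $\lambda:(\mathfrak a_++\mathfrak a_-)/\mathfrak t'\to\mathfrak a_+/\mathfrak k$ be the projection along $\mathfrak a_-$. Over $S$, the two conditions in (4) together say that $\delta t\equiv-\lambda(\delta\phi)$ modulo $\mathfrak k$. Since $\delta\phi$ is closed, we can define
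$$\mathrm{hol}_S(\ell)=\exp\lambda\Big(\oint_\ell\delta\phi\Big)\in T/(H\exp\mathfrak k).\tag{6}$$

### Necessity

Write a fibred lift as $s=\gamma tuH$. The class of $t$ in $T/H$ is a single-valued function on $\hat S$. By Lemma 2(a) and (4),
$$\delta t\equiv-\lambda(\delta\phi)\pmod{\mathfrak k+\mathfrak h}.$$
Integrating around a loop in $\hat S$ shows that its holonomy is trivial.

### Sufficiency

Suppose $\mathrm{hol}_S$ is trivial on $\pi_1(\hat S)$. The periods of $\delta\phi$ on $\hat S$ form a subgroup of the lattice $\ker(\exp:\mathfrak t/\mathfrak t'\to T/T')$. A basis $\ell_1,\dots,\ell_k$ of this subgroup is linearly independent over the ground field. In the complex case this uses that $T/T'$ is an algebraic torus.

By hypothesis, each $\lambda(\ell_i)$ has a representative $a_i\in\mathfrak a_+$ with $\exp a_i\in H$. Choose a linear lift $\tilde\lambda$ of $\lambda$, with values in $\mathfrak a_+$, such that $\tilde\lambda(\ell_i)=a_i$. Put
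$$t=\exp\Big(-\tilde\lambda\int\delta\phi\Big).$$
This function satisfies both conditions in (4), and its branches on $\hat S$ differ by constant elements of $H$.

*Heisenberg double.* Put
$$s=\gamma\,t\,H.\tag{7}$$
Since $\gamma\in U\dot w$ and $\delta t\in w^{-1}\mathfrak t_+$, we have $\delta(\gamma t)\in\mathfrak g_+$. By (4) it also lies in $\mathfrak g_-+\mathfrak n_x^\perp$. By (2) and Lemma 2(b), $s$ is fibred.

*Drinfeld double.* In the complex case $X$ is affine. Indeed, it is the fibre product of $U_w\dot w$ and a $B$-orbit over the separated variety $G'_-\backslash D$, and orbits of connected solvable groups are affine.

So in both the real and the complex case, Lemma 5 gives a section $x\mapsto m(x)dT'$ over $X$, with $m(x)\in G'_-$ defined locally. Let $\gamma_-(x)=m(x)d\tau(x)$ be the unique point of $m(x)dT\cap\gamma(x)U$. It is globally defined, and $\tau\equiv\phi$ modulo $T'$. Put
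$$s=\gamma_-\,t\,H.\tag{8}$$
Then $\delta(\gamma_-t)=\delta m+\mathrm{Ad}_{md}\,\delta(\tau t)$ lies in $\mathfrak g_-$, because $\delta(\tau t)\in\mathfrak a_-$. Since $\gamma_-t\in\gamma tU$, it also lies in $\mathfrak g_++\mathfrak n_x^\perp$ by (4). Again $s$ is fibred.

The statement about fibred weak splittings follows by taking $\hat S=S$ and using the last part of Lemma 1.

### Finiteness

Put $A_+=\exp\mathfrak a_+$ and $A_-=T'\exp\mathfrak a_-$. Write a representative of a period as $a_++a_-$ with $a_\pm\in\mathfrak a_\pm$. Then $\exp(a_++a_-)\in T'$, so $\exp a_+\in A_+\cap A_-$. Hence
$$\mathrm{hol}_S\text{ takes values in the image of }(A_+\cap A_-)/\exp\mathfrak k.\tag{9}$$
For an algebraic triple, $A_+=T\cap\dot w^{-1}G_+\dot w$ and $A_-=T\cap d^{-1}G_-d$ are open subgroups of algebraic groups. So $A_+\cap A_-$ has finitely many components, and its identity component is $\exp\mathfrak k$. Thus the holonomy is finite. ∎

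## 5. Proof of Theorem C

In this section the triple is complex and $H$ is full. Then $H$ is algebraic and $H^\circ$ is a torus, so $D/H$ is affine.

### Drinfeld doubles with solvable $\mathfrak g_-$

Here $M=B=TU$ is a Borel subgroup and $N$ is connected. Apply Lemma 4 to $\mathfrak l=\mathfrak g_+$ and invert $d$. Each $B$-orbit in $Y$ then has a point $dN$ with
$$B\cap dNd^{-1}=T_d\ltimes R,\qquad T_d\subset T,\qquad\mathfrak r\subset\mathfrak u\cap\mathrm{Ad}_d\mathfrak g_+'=\mathfrak m^\perp\cap\mathrm{Ad}_d\mathfrak n^\perp.$$

The space $\mathfrak t\cap\mathrm{Ad}_d\mathfrak g_+$ is the reduction of a Lagrangian subspace to $\mathfrak b/\mathfrak b^\perp$, so it has dimension $\frac12\dim\mathfrak t$. Adding $\mathrm{Ad}_d\mathfrak z$ gives $\dim T_d=\frac12(\dim\mathfrak t+\dim\mathfrak z)$, independently of the orbit.

Some Borel subgroup contains a maximal torus of $N$, so this number is the rank of $N$. The group $d^{-1}T_dd$ is therefore a diagonalizable subgroup containing a maximal torus of the connected group $N$. Hence it equals that torus.

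It follows that $N\cap N_-$, which has no nontrivial unipotent elements, is a maximal torus of $N$, and so equals $H$. By conjugacy of maximal tori we may change each $d$ within $dN$ so that $T_d=dHd^{-1}$. Then $(*)$ holds. The orbit $B\cdot dN$ is affine, so Lemma 5 gives a regular section of $B\cdot dH\to B\cdot dN$. Theorem A shows that it is fibred.

### A test surface

**Lemma 6.** *For either double, suppose $\mathfrak f\cap\mathrm{Ad}_d\mathfrak g_+$ is not solvable, and put $x_0=dN$. There are a ball $\mathbb B\subset\mathbb C^2$ centred at $0$ and a holomorphic map $j:\mathbb B\to Y$ such that:*

(i) *$j(0)=x_0$, and $j_*=0$ at $0$;*

(ii) *$j(\mathbb B\setminus0)$ lies in one leaf $S$;*

(iii) *$j^*\omega_S=(c+O(|v|^2))\,\mathrm dv_1\wedge\mathrm dv_2$ with $c\ne0$;*

(iv) *$x_0\notin M\cdot S$.*

*Proof.* Choose a subalgebra $\mathfrak{sl}_2\subset\mathfrak f\cap\mathrm{Ad}_d\mathfrak g_+$. Being perfect, it lies in $\mathfrak m^\perp\cap\mathfrak n_{x_0}^\perp$. Let $\xi\mapsto\bar\xi$ be a nonzero projection of it to a simple ideal of $\mathfrak d$. Then $\langle\xi,\bar\zeta\rangle=c_0\operatorname{tr}(\xi\zeta)$ with $c_0\neq0$.

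Define the quadratic equivariant map $q:\mathbb C^2\to\mathfrak{sl}_2$ by $q(v)v'=\det(v,v')v$. Put $\epsilon(v)=\exp\overline{q(v)}$. Near $0$ factor
$$\epsilon(v)=b(v)^{-1}a(v),\qquad a\in\exp\mathfrak e,\quad b\in\exp\mathfrak f,$$
with $a$ and $b$ holomorphic and equal to $1+O(|v|^2)$. Set $j(v)=a(v)x_0$. Then (i) is clear.

(ii) For $k=\exp(t\xi)\in SL_2$, equivariance gives $a(kv)k=b(kv)k\epsilon(v)$. Differentiating at $t=0$,
$$\delta a(\xi v)+\mathrm{Ad}_a\xi=\delta b(\xi v)+\mathrm{Ad}_b\xi\in\mathfrak f.$$
The covector $y=\mathrm{Ad}_a\xi\in\mathfrak n_{j(v)}^\perp$ thus satisfies $-p_{\mathfrak e}y=\delta a(\xi v)$, that is, $\pi^\sharp y=j_*(\xi v)$. So $j$ sends flow lines of the vector fields $v\mapsto\xi v$ to cotangent paths. These fields span the tangent spaces of the connected set $\mathbb B\setminus0$, which proves (ii).

(iii) The same formula gives $j^*\omega_S(\xi v,\zeta v)=\langle\xi,a^{-1}\mathrm da(\zeta v)\rangle$. We have $a^{-1}\mathrm da=\epsilon^{-1}\mathrm d\epsilon+\mathrm{Ad}_a^{-1}\delta b$. Here $\delta b(\zeta v)$ is $O(|v|^2)$ and lies in $\mathfrak f$, which is orthogonal to $\xi$. Therefore
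$$j^*\omega_S(\xi v,\zeta v)=c_0\operatorname{tr}\big(\xi[\zeta,q(v)]\big)+O(|v|^4)=-2c_0\det(\xi v,\zeta v)+O(|v|^4).$$
By equivariance it suffices to check the last identity at $v=(1,0)$, where it is immediate. Choosing bounded $\xi,\zeta$ with $|\det(\xi v,\zeta v)|=|v|^2$ gives (iii).

(iv) The points $\epsilon(v)x_0$ with $v\neq0$ are all conjugate under $SL_2$, so they all lie in the orbit $M\cdot S$. Put $e=q(1,0)$. The curve $\exp(t\bar e)x_0$ then lies in this orbit for $t\ne0$. Its velocity at $t=0$ pairs nontrivially with $\mathfrak{sl}_2$, which is conormal to $M\cdot x_0$. So the curve is not contained in the smooth subvariety $M\cdot x_0$, and the two orbits differ. ∎

Suppose $s$ is a lift of a covering of this leaf $S$. Since $\mathbb B\setminus0$ is simply connected, $j$ lifts to the covering. Composing with $s$ gives $F:\mathbb B\setminus0\to D/H$ with $\eta F=j$. As $D/H$ is affine, Hartogs' theorem extends $F$ holomorphically to $\mathbb B$.

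### The obstruction in C(2)

Suppose $s$ is fibred. Shrink $\mathbb B$ and lift $F$ to $\tilde F:\mathbb B\to D$. By Lemma 2(a), the image of $\mathbb B\setminus0$ in $M\backslash D$ lies in one $H$-orbit. This orbit is affine, because $H^\circ$ is a torus. By Hartogs' theorem again, it also contains the image of $0$. Then $x_0\in M\cdot S$, contradicting (iv). This proves C(2).

### The obstruction in C(1)

Consider the Heisenberg double with $\mathfrak g_+$ not solvable, and apply Lemma 6 with $d=1$. Suppose only that $s$ is symplectic. We have $F(0)=nH$ for some $n\in N$. We need two facts.

*The bivector on $D/H$ has constant rank near $nH$.* By (1), $\Pi_n^\sharp y\equiv-p_-y$ modulo $\mathfrak g_+$, and $\Pi_n^\sharp y=y$ for $y\in\mathfrak g_+$. So $D$ is symplectic near $n$. The corank on $D/H$ is the nullity of the symplectic form on the $H$-orbits. The generating vector fields of $H$ are symplectic and commute, so their symplectic pairings are locally constant.

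*The vertical vectors tangent to the leaf at $nH$ form an isotropic subspace.* Since $H$ is full, a covector at $nH$ has the form $y=y_1+\mathrm{Ad}_nk$ with $y_1\in\mathfrak g_+'$ and $k\in\mathfrak g_-'$. By (1),
$$\Pi^\sharp y=y_1-p_-\mathrm{Ad}_nk.$$
This vector is vertical only if $k\in\mathfrak n$. Since $N$ acts trivially on $\mathfrak n/\mathfrak n^\perp$, we then have $y\equiv k$ and $\Pi^\sharp y\equiv-k$ modulo $\mathfrak n^\perp$. For two such covectors, $\langle y',\Pi^\sharp y\rangle=-\langle k',k\rangle=0$, because $\mathfrak g_-$ is isotropic.

By the first fact, $F_*$ is tangent to the symplectic foliation at $0$ as well, and the pullback of the leafwise form is continuous there. By (i), $F_*$ is vertical at $0$. By the second fact the pullback vanishes at $0$. Away from $0$ it equals $j^*\omega_S$, which contradicts (iii).

Together with Theorem B this proves C(1). ∎

## 6. Proof of Theorem D

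### Part (1)

For these real forms $\mathfrak t_+$ is the real span of the coroots [FL, §2], which is Weyl invariant. So $A_+$ is a real vector group. Its closed subgroup $A_+\cap A_-$ has finitely many components and is therefore connected. By (9), all holonomies are trivial, even for $H=1$. Theorem B applies.

These Drinfeld splittings are outside the scope of (Y). Already for $SU(1,1)$ the condition $dHd^{-1}\subset N_-$ fails on the boundary circle, since no circle subgroup fixes a point of it.

### Part (2)

Here $\mathfrak g_-$ is the diagonal, $B=B_+\times B_-$ and $\mathfrak t_+=\{(h,-h)\}$. Let $U_\pm$ be the unipotent radicals of $B_\pm$.

For $G=SL_2$, each of $A_\pm$ is the diagonal or the antidiagonal torus. Their intersection is either connected or equal to $\{\pm(1,1)\}\subset T_\Delta$. By (9), all holonomies are trivial.

In rank at least two, choose simple roots $\alpha,\beta$ with $\beta(\alpha^\vee)=-1$. Let $x_{\pm\alpha}$ be the standard root subgroups and $w_0$ the longest Weyl group element. For $a\ne-1$ put
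$$(g_1,g_2)=\big(\dot w_0x_{-\alpha}(1),\ \dot w_0x_\alpha(-a)\dot s_\beta^{-1}\big)\in(U_+\times U_-)(\dot w_0,\dot w_0\dot s_\beta^{-1}).$$
The Gauss decomposition in $SL_2$, together with $s_\beta\alpha>0$, gives
$$g_2^{-1}g_1=\dot s_\beta\,x_\alpha(a)x_{-\alpha}(1)\in U_-\,\dot s_\beta\,\alpha^\vee(1+a)\,U_+.$$
So this curve lies over the stratum $X$ with $w=(w_0,w_0s_\beta)$ and $d=(\dot s_\beta,1)$. Along it $\phi=(\alpha^\vee(1+a),1)T'$.

The spaces $\mathfrak a_\pm=\{(h,\mp s_\beta h)\}$ are complementary. Hence $\mathfrak k=0$, and by (5) the curve projects into one leaf. The loop $1+a=e^{i\theta}$ has period $2\pi i(\alpha^\vee,0)$. Its $\mathfrak a_+$-component is $\pi i(\alpha^\vee,-\alpha^\vee-\beta^\vee)$. So its holonomy is
$$\big(\alpha^\vee(-1),\ \alpha^\vee(-1)\beta^\vee(-1)\big).$$
This is not in $T_\Delta$, since $\beta^\vee(-1)\neq1$ in a simply connected group. Theorem B applies.

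### Part (3)

If the other subalgebra $\mathfrak l$ is solvable, use Theorem B or C(2).

Otherwise, by Delorme's theorem, $\mathfrak l$ contains the graph of an isomorphism $\tau$ between two simple ideals of a Levi subalgebra. Isotropy forces these ideals to lie in different copies of $\mathfrak g$, and forces $\tau$ to preserve the Killing form of $\mathfrak g$. So $\tau$ maps a root subalgebra $\mathfrak{sl}_2$ to one whose root has the same length.

Roots of equal length are Weyl conjugate, and all automorphisms of $\mathfrak{sl}_2$ are inner. Hence $\tau=\mathrm{Ad}_g$ on this $\mathfrak{sl}_2$ for some $g$. Thus $\mathfrak l$ meets a conjugate of the diagonal in a nonsolvable algebra, and C(2) applies.

### Part (4)

**The triple.** Start with the standard triple of part (2) for $SL_2$, with the form $\operatorname{tr}\oplus(-\operatorname{tr})$. Put $\mathbf h=(h,h)$, where $h=\mathrm{diag}(1,-1)$. Let $(Z,\Pi_Z)$ be the reduced Drinfeld double $(SL_2\times SL_2)/T_\Delta$. It has dimension $5$. Let $V$ be the vector field generated by the left action of $\mathbf h$.

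Take the sum of two copies of this triple, and apply to $\mathfrak g_+$ the isometry
$$y\mapsto y-\langle y,\mathbf h_1\rangle\mathbf h_2+\langle y,\mathbf h_2\rangle\mathbf h_1 .$$
It fixes $\mathfrak g_-$ and $\mathfrak u$ pointwise and acts rationally on $\mathfrak t$. So the result is an algebraic Manin triple with $\mathfrak g_+$ solvable. By (1), its reduced Drinfeld double is $Z\times Z$ with
$$\Pi=\Pi_0+V_1\wedge V_2,\qquad\Pi_0=\Pi_Z\oplus\Pi_Z.$$

**The leaf.** Write points of $Z$ as $(g,g')T_\Delta$. The base of $Z$ is $\mathbb P^1\times\mathbb P^1$. Its diagonal is a one-dimensional $G_-$-orbit, so the bivector vanishes there. Let $\Delta^*$ be the diagonal without its two torus-fixed points, with coordinate $z=g_{11}/g_{21}\in\mathbb C^*$.

The form $\theta=\frac12\mathrm d\log z$ satisfies $\theta(V)=1$. Hence $S=\Delta^*\times\Delta^*$ is a leaf of the twisted base, with $\omega_S=-\theta_1\wedge\theta_2$.

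**The leafwise form on $Z$.** The function $\mu=g_{21}g'_{12}$ on $Z$ does not vanish over $\Delta^*$. It is bi-invariant under $U_+\times U_-$. Its torus weights give $\mathrm d\log\mu\in-\frac12\mathbf h+\mathfrak u$ and $\mathrm{Ad}_{(g,g')}^{-1}\mathrm d\log\mu\in\frac12\mathbf h+\mathfrak u$. So (1) gives
$$V=\Pi_Z^\sharp\nu,\qquad\nu=-2\,\mathrm d\log\mu,\qquad\nu(V)=0.$$

At a point of $Z$ over $\Delta^*$, let $W$ consist of the vectors tangent both to the leaf and to the preimage of $\Delta^*$. We claim that $\omega_Z=\theta\wedge\nu$ on $W$.

A nonzero conormal vector of $\Delta^*$ is a nilpotent element of $\mathfrak g_-\cap\mathfrak n_x^\perp$. By (1), its image $K$ under $\Pi_Z^\sharp$ is its own class, which is vertical and nonzero. The space $W$ is the symplectic orthogonal of $K$ in a leaf of dimension at most $4$, so $\dim W/\mathbb CK\le2$.

We have $\theta(K)=0$. Since $V\in W$, also $\nu(K)=\omega_Z(V,K)=0$. So both forms descend to $W/\mathbb CK$. They have the same contraction with the nonzero class of $V$, so they are equal. This proves the claim.

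**The periods.** For any covector $\alpha$ on $Z\times Z$ over $S$,
$$\Pi^\sharp\alpha=\Pi_0^\sharp\big(\alpha+\alpha(V_1)\nu_2-\alpha(V_2)\nu_1\big).$$
The substitution in parentheses is invertible, because $\nu_i(V_j)=0$. So $\Pi^\sharp$ and $\Pi_0^\sharp$ have the same image, and their leafwise forms satisfy $\omega=\omega_0+\nu_1\wedge\nu_2$.

A weak section $s$ over $S$ would therefore satisfy
$$-\tfrac14\,\mathrm d\log z_1\wedge\mathrm d\log z_2=s^*\Big(-\sum_{i=1}^2\mathrm d\log z_i\wedge\mathrm d\log\mu_i+4\,\mathrm d\log\mu_1\wedge\mathrm d\log\mu_2\Big).$$
Integrate over the torus $|z_1|=|z_2|=1$ and divide by $(2\pi i)^2$. The left side gives $-\frac14$. The right side gives an integer, because the functions $s^*\mu_i$ are single-valued and nowhere zero. This is a contradiction. ∎

## References

- [AM] A. Alekseev, A. Malkin, *Symplectic structures associated to Lie–Poisson groups*, Comm. Math. Phys. 162 (1994).
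- [BFM] L. Brambila, P. Frejlich, D. Martínez Torres, *Coregular submanifolds and Poisson submersions*, arXiv:2010.09058.
- [CF] M. Crainic, R. L. Fernandes, *Integrability of Poisson brackets*, J. Differential Geom. 66 (2004).
- [De] P. Delorme, *Classification des triples de Manin pour les algèbres de Lie réductives complexes*, J. Algebra 246 (2001); arXiv:math/0003123.
- [FL] P. Foth, J.-H. Lu, *Poisson structures on complex flag manifolds associated with real forms*, Trans. Amer. Math. Soc. 358 (2006).
- [GY] K. Goodearl, M. Yakimov, *Poisson structures on affine spaces and flag varieties. II*, Trans. Amer. Math. Soc. 361 (2009).
- [KZ] M. Kogan, A. Zelevinsky, *On symplectic leaves and integrable systems in standard complex semisimple Poisson–Lie groups*, Int. Math. Res. Not. (2002).
- [LM] J.-H. Lu, V. Mouquin, *On the T-leaves of some Poisson structures related to products of flag varieties*, arXiv:1511.02559.
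- [LY] J.-H. Lu, M. Yakimov, *Group orbits and regular partitions of Poisson manifolds*, Comm. Math. Phys. 283 (2008).
- [Mo] G. D. Mostow, *Fully reducible subgroups of algebraic groups*, Amer. J. Math. 78 (1956).
- [STS] M. Semenov-Tian-Shansky, *Dressing transformations and Poisson group actions*, Publ. RIMS 21 (1985).
- [Y] M. Yakimov, *Weak splittings of quotients of Drinfeld and Heisenberg doubles*, arXiv:1402.0883. Statements and numbering refer to the arXiv text.
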